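\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}

\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Derivations at roots of unity and dimensions]
{Derivations on the algebra of multiple harmonic $q$-series at roots of unity and an upper bound for its dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

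\begin{abstract}
We prove a reciprocity law for finite multiple harmonic $q$-series at roots of unity,
and show that it is governed by derivations of weight $2, 3, 5, 7, 9, \ldots$
which satisfy relations coming from cusp forms.
As an application we obtain, in every weight $k$, an explicit upper bound of order $O(1.48^{k})$
for the dimension of the space of cyclotomic analogues of finite multiple zeta values.
It reproduces the whole table computed by Bachmann, Takeyama and Tasaka.
\end{abstract}
\maketitle

\section{Introduction}

In this article we study how many of the finite multiple harmonic $q$-series at a root of unity
can be linearly independent.
We construct derivations which act on the values of these series,
and use them to bound the dimension in every weight.

For multiple zeta values (MZVs) the corresponding result is due to
Terasoma \cite{Terasoma} and Deligne and Goncharov \cite{DG}.
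The MZVs of weight $k$ span a $\Q$-vector space of dimension at most $d_{k}$,
where $\sum_{k}d_{k}X^{k}=(1-X^{2}-X^{3})^{-1}$.
For the finite multiple zeta values (FMZVs) of Kaneko and Zagier
the bound is $d_{k-3}$, as announced by Akagi, Hirose and Yasuda.
See Hirose \cite{Hirose} and Seki \cite{Seki} for recent proofs which avoid motives.

Let $\zeta_{n}$ be a primitive $n$-th root of unity.
For a tuple $\bk=(k_{1}, \ldots , k_{r})$ of positive integers,
Bachmann, Takeyama and Tasaka \cite{BTT} considered the sum
\begin{align*}
z_{n}(\bk; \zeta_{n})=\sum_{n>m_{1}>\cdots >m_{r} \ge 1}
\prod_{j=1}^{r}\frac{q^{(k_{j}-1)m_{j}}}{[m_{j}]^{k_{j}}}\bigg|_{q=\zeta_{n}},
\qquad [m]=\frac{1-q^{m}}{1-q}.
\end{align*}
It specializes both to the FMZV and to the symmetric MZV,
which are the two sides of the Kaneko-Zagier conjecture.
The residues of $z_{p}(\bk; \zeta_{p})$ modulo $p$, for all large primes $p$,
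define the cyclotomic analogue of the FMZV.
Denote by $\mathcal{Z}^{\mathrm{cyc}}_{k}$ the $\Q$-vector space spanned by those of weight $k$.
By counting relations with a computer, the following bounds were found in \cite{BTT}.
\begin{align}
\begin{array}{c|ccccccccccccc}
k & 0&1&2&3&4&5&6&7&8&9&10&11&12 \\ \hline
\dim \mathcal{Z}^{\mathrm{cyc}}_{k} \le & 1&1&1&2&2&4&5&8&12&17&27&38&57
\end{array}
\label{eq:table}
\end{align}
Further families of relations have been obtained since then.
Takeyama \cite{Takeyama} proves double shuffle relations and Ohno-type relations,
and Maesaka \cite{Maesaka} proves an analogue of a relation due to Hirose.
However, as far as we know, no formula for the numbers \eqref{eq:table} has been proposed,
and no counterpart of the bound $d_{k}$ is available.

In this article we give such a counterpart. Define the integers $b_{k}$ by
\begin{align}
\sum_{k \ge 0}b_{k}X^{k}=
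\frac{1+X}{1-X^{2}-(X^{3}+X^{5}+X^{7}+\cdots)+2(X^{12}+X^{16}+X^{18}+X^{20}+\cdots)},
\label{eq:def-b}
\end{align}
where the last sum runs over the weights of non-zero cusp forms for $SL_{2}(\Z)$.
We prove that
\begin{align*}
\dim_{\Q}\mathcal{Z}^{\mathrm{cyc}}_{k}\le b_{k} \qquad (k \ge 0),
\end{align*}
and that the same bound holds for the span of the numbers $z_{n}(\bk; \zeta_{n})$ of weight $k$
at each individual root of unity.
The numbers $b_{0}, \ldots , b_{12}$ are exactly those in \eqref{eq:table}.
The sequence continues as $84, 125, 185, \ldots$, and $b_{k}=O(1.48^{k})$,
while there are $2^{k-1}$ tuples of weight $k$.

We prove only the upper bound.
We expect that it is attained for $k \le 23$.
From weight $24$ on, where the space of cusp forms can have dimension greater than one,
we expect a slightly smaller value.
The conjectural exact formula, which turns out to involve Okounkov's series
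for $q$-analogues of MZVs \cite{Okounkov}, is stated in Remark \ref{rem:conjecture}.

The proof does not use motives, nor does it use the known families of relations
apart from the stuffle product.
We regard the sums as functions of $x \in \Q/\Z$
and prove a reciprocity law which compares their values at $x$ and $-1/x$.
Its coefficients extend holomorphically to a cut plane and satisfy a three-term equation.
We solve this equation by an ordered product over primitive lattice vectors,
and the derivations appear as the constants in the solution.
Rotating the lattice once around the origin,
we find that the derivations of even weight greater than two vanish
and that cusp forms impose relations on the others.
Unlike the derivations in \cite{Takeyama}, which act on words and raise the weight,
ours act on the values and lower it.

Several ingredients have commutative prototypes.
Reciprocity laws with holomorphic coefficients for cotangent sums
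are due to Bettin and Conrey \cite{BC}, and give quantum modular forms in the sense of Zagier \cite{Zagier}.
Non-commutative Dedekind symbols were introduced by Manin \cite{Manin}.
The function $G$ of Section \ref{sec:reciprocity} is modeled on
the double sine function, or Faddeev's quantum dilogarithm \cite{Faddeev},
and on its evaluation at rational periods \cite{GK}.
The treatment of the three-term equation by a transfer operator follows Lewis and Zagier \cite{LZ}.
Ordered products over rays in a lattice are familiar from wall-crossing formulas \cite{KS}.
Finally, a Lie algebra with generators of odd weight, a derivation of weight two
and relations from cusp forms is expected to describe
$q$-analogues of MZVs for $|q|<1$ (see \cite{BK, BKa}).
We make no use of this expectation.

The paper has three further sections.
The reciprocity law is proved in Section \ref{sec:reciprocity}.
In Section \ref{sec:derivation} we construct the derivations and find relations among them.
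The bound for the dimension is deduced in Section \ref{sec:dimension}.

\section{Reciprocity law for finite multiple harmonic $q$-series}\label{sec:reciprocity}

\subsection{Preliminaries}

An \textit{index} is a possibly empty tuple $\bk=(k_{1}, \ldots , k_{r})$ of positive integers,
and its \textit{weight} is $\mathrm{wt}(\bk)=k_{1}+\cdots +k_{r}$.
Set $e(z)=\exp(2\pi i z)$ and
\begin{align*}
f_{k}(z)=\frac{e(z)}{(e(z)-1)^{k}} \qquad (k \ge 1).
\end{align*}
These functions form a basis of the space of rational functions of $u=e(z)$
which vanish at $u=0$ and have no pole on the Riemann sphere other than $u=1$.
They satisfy
\begin{align}
f_{k}f_{l}=f_{k+l}+f_{k+l-1}, \qquad f_{1}(z)+f_{1}(-z)=1.
\label{eq:f}
\end{align}

Let $\nu(x)$ be the denominator of $x \in \Q$.
We define functions on $\Q/\Z$ by $F_{\emptyset}=1$ and
\begin{align*}
F_{\bk}(x)=\sum_{\nu(x)>m_{1}>\cdots >m_{r}\ge 1}\prod_{j=1}^{r}f_{k_{j}}(m_{j}x).
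\end{align*}
If $\zeta_{n}=e(-x)$, then
\begin{align}
z_{n}(\bk; \zeta_{n})=(1-\zeta_{n})^{\mathrm{wt}(\bk)}F_{\bk}(x).
\label{eq:z-F}
\end{align}
Denote by $\cF_{k}$ the $\C$-vector space spanned by the functions $F_{\bk}$ with $\mathrm{wt}(\bk)\le k$.
We set $\cF_{k}=0$ for $k<0$ and $\cF=\bigcup_{k}\cF_{k}$.
Multiplying nested sums and using \eqref{eq:f}, we see that
\begin{align}
\cF_{k}\cF_{l}\subset \cF_{k+l}, \qquad \nu=2F_{(1)}+1 \in \cF_{1}.
\label{eq:algebra}
\end{align}
The substitution $m_{j}\mapsto \nu(x)-m_{j}$ shows that the complex conjugate of
$F_{(k_{1}, \ldots , k_{r})}$ is $F_{(k_{r}, \ldots , k_{1})}$.
Hence $\cF_{k}$ is spanned by real-valued functions.
We call an operator on $\cF$ \textit{real} if it preserves real-valued functions.

Set $\C'=\C\setminus(-\infty, 0]$ and $\varrho=|\tau|+|\tau|^{-1}$ for $\tau \in \C'$.
By a \textit{sector} we mean a set $\{\tau \ne 0 \,|\, |\arg \tau|\le \pi-\epsilon\}$ with $\epsilon>0$.
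Let $\cO$ be the ring of holomorphic functions on $\C'$
which are bounded by a power of $\varrho$ in each sector.
It is stable under the substitutions $\tau \mapsto \tau+1$ and $\tau \mapsto 1/\tau$,
and hence under $\tau \mapsto \tau/(\tau+1)$.

\begin{lem}\label{lem:independence}
Suppose that $c_{1}, \ldots , c_{r} \in \cO$ and $F_{1}, \ldots , F_{r} \in \cF$ satisfy
$\sum_{j}c_{j}(x)F_{j}(x)=0$ for all $x \in \Q_{>0}$.
Then $\sum_{j}c_{j}(\tau)F_{j}=0$ in $\cF$ for all $\tau \in \C'$.
\end{lem}

\begin{proof}
Fix $x \in \Q_{>0}$.
The function $\sum_{j}c_{j}(\tau)F_{j}(x)$ vanishes at $\tau=x+1, x+2, \ldots$.
After division by a power of $\tau$ it is bounded on the half plane $\re \tau>x$.
Its zeros violate the Blaschke condition, so it vanishes identically.
\end{proof}

Let $\cW=\C\langle\langle y_{1}, y_{2}, \ldots \rangle\rangle$ be the ring of non-commutative power series,
where $y_{k}$ has weight $k$.
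Analytic properties of $\cW$-valued functions are always understood coefficientwise.
Set
\begin{align*}
Y(z)=1+\sum_{k \ge 1}f_{k}(z)y_{k}.
\end{align*}
For $n=\nu(x)$ the generating series $\bF(x)=\sum_{\bk}F_{\bk}(x)y_{k_{1}}\cdots y_{k_{r}}$ factors as
\begin{align*}
\bF(x)=Y((n-1)x)\cdots Y(2x)Y(x).
\end{align*}

\subsection{A non-commutative double sine function}

For $\tau \in \C'$ we use real coordinates $(s, t)$ on the $z$-plane defined by $z=\tau^{1/2}(s+it)$.
The values of $s$ at $z=1$ and $z=\tau$ are the positive numbers
$\sigma_{1}=\re \tau^{-1/2}$ and $\sigma_{2}=\re \tau^{1/2}$.
Set $\kappa=\min\{\sigma_{1}, \sigma_{2}\}$.
Then $\kappa \le 1$, and $1/\kappa=O(\varrho)$ in each sector.

Let $\sigma$ be $\sigma_{1}$ or $\sigma_{1}+\sigma_{2}$.
A holomorphic function $h$ of $(\tau, z)$, defined for $\tau \in \C'$ and $0<s<\sigma$,
is called \textit{tame} if for each sector there is a constant $C$ such that
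\begin{align*}
|h(z)|\le C\left(\frac{\varrho\,(1+|t|)}{d(z)}\right)^{C}\min\{1, \exp(-\kappa t)\},
\qquad d(z)=\min\{\kappa, s, \sigma-s\}.
\end{align*}
We usually omit $\tau$ from the notation.
The function $f_{k}$ is tame on $0<s<\sigma_{1}$,
because there $|\im z-\sigma_{2}t|\le 1$ and the distance from $z$ to $\Z$ is at least $|\tau|^{1/2}d(z)$.
We will repeatedly use the fact that a periodic entire function
which has polynomial growth in a period strip is constant.

\begin{lem}\label{lem:difference}
If $h$ is tame on $0<s<\sigma_{1}$, there exists a unique tame function $g$ on $0<s<\sigma_{1}+\sigma_{2}$
such that $g(z+\tau)-g(z)=h(z)$.
\end{lem}

\begin{proof}
The uniqueness follows from the fact just mentioned. Set
\begin{align*}
g(z)=\frac{1}{\tau}\int_{\ell}\frac{h(v)\,dv}{e((v-z)/\tau)-1},
\end{align*}
where $\ell$ is the line $v=\tau^{1/2}(s'+it')$ with $t'$ running from $-\infty$ to $\infty$, and
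\begin{align*}
\max\{0, s-\sigma_{2}\}<s'<\min\{\sigma_{1}, s\}.
\end{align*}
This interval has length at least $d(z)$.
We have $|\im((v-z)/\tau)-\sigma_{1}(t'-t)|\le 1$.
Hence the integrand decays exponentially at both ends, and the integral does not depend on $s'$.
Since $s'$ can be kept fixed when $(\tau, z)$ varies slightly, $g$ is holomorphic.

Take the midpoint of the interval as $s'$.
Then $d(v)\ge d(z)/2$, and the distance from $(v-z)/\tau$ to $\Z$ is at least $|\tau|^{-1/2}d(z)/2$.
Therefore the tameness of $g$ follows from
\begin{align*}
&\int_{\mathbb{R}}(1+|t'|)^{C}\min\{1, \exp(-\kappa t')\}\min\{1, \exp(-\kappa (t-t'))\}\,dt' \\
&\qquad \le C'\left(\frac{1+|t|}{\kappa}\right)^{C+1}\min\{1, \exp(-\kappa t)\}.
\end{align*}
If $0<s<\sigma_{1}$, we compute $g(z)$ with $s'$ slightly smaller than $s$,
and $g(z+\tau)$ with $s'$ slightly larger than $s$.
The difference is $2\pi i$ times the residue at $v=z$, which is $h(z)$.
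\end{proof}

For words $w$ in $y_{1}, y_{2}, \ldots$ we define $g_{w}$ recursively.
We set $g_{1}=1$, and let $g_{y_{k}w}$ be the solution in Lemma \ref{lem:difference} for $h=f_{k}g_{w}$.
Then $G(z)=G_{\tau}(z)=\sum_{w}g_{w}(z)w$ satisfies
\begin{align}
G(z+\tau)=Y(z)G(z).
\label{eq:G-tau}
\end{align}
This equation continues $G$ meromorphically to the whole $z$-plane.
By tameness and Cauchy's estimate,
the Taylor coefficients of $g_{w}$ at $z=1$ and at $z=\tau$ belong to $\cO$.
Hereafter we write $g=g_{y_{1}}$.

\begin{prop}\label{prop:alpha}
There exists a continuous algebra automorphism $\alpha_{\tau}$ of $\cW$, with matrix entries in $\cO$, such that
\begin{align}
G(z+1)=G(z)\,\alpha_{\tau}(Y(z/\tau)).
\label{eq:G-one}
\end{align}
Modulo terms of weight greater than $k+1$ it holds that
\begin{align}
\alpha_{\tau}(y_{k})\equiv \tau^{-k}\left(y_{k}+g(1)y_{k}y_{1}-g(\tau)y_{1}y_{k}\right)+p_{k}(\tau)y_{k+1},
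\label{eq:alpha}
\end{align}
where $p_{k}$ is a Laurent polynomial.
\end{prop}

\begin{proof}
Set $\widetilde{Y}(z)=G(z)^{-1}G(z+1)$.
It has period $\tau$ because $Y$ has period $1$.
It is holomorphic for $0<s<\sigma_{2}$.
The expression
\begin{align}
\widetilde{Y}(z)=G(z+\tau)^{-1}Y(z)G(z+1)
\label{eq:Y-tilde}
\end{align}
shows that $z=0$ is its only pole in $|s|<\kappa$.
In a period strip it tends to $1$ as $t \to \infty$, and has polynomial growth as $t \to -\infty$.
Hence $\widetilde{Y}(z)=1+\sum_{k}f_{k}(z/\tau)\tilde{y}_{k}$ with $\tilde{y}_{k} \in \cW$.
Set $\alpha_{\tau}(y_{k})=\tilde{y}_{k}$.

The elements $\tilde{y}_{k}$ are determined by the polar part of \eqref{eq:Y-tilde} at $z=0$.
Hence their coefficients belong to $\cO$.
The part of weight $m$ in \eqref{eq:Y-tilde} is
\begin{align*}
f_{m}(z)y_{m}+f_{m-1}(z)\left(g(1)y_{m-1}y_{1}-g(\tau)y_{1}y_{m-1}\right)+O(z^{2-m})
\end{align*}
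for $m \ge 2$, and $f_{1}(z)y_{1}+O(1)$ for $m=1$.
Since $f_{m}(z/\tau)\sim \tau^{m}(2\pi i z)^{-m}$, we obtain \eqref{eq:alpha}.
In particular $\alpha_{\tau}$ is an automorphism.
\end{proof}

\subsection{Reciprocity law}

We define the linear operator $L_{\tau}$ on $\cW$ by
\begin{align*}
L_{\tau}(w)=G_{\tau}(1)\,\alpha_{\tau}(w)\,G_{\tau}(\tau)^{-1}.
\end{align*}

\begin{thm}\label{thm:reciprocity}
For any $x \in \Q_{>0}$ it holds that $\bF(x)=L_{x}(\bF(-1/x))$.
\end{thm}

\begin{proof}
Write $x=a/n$ in lowest terms and set $\tau=x$.
We calculate $G(z+a)=G(z+nx)$ in two ways by \eqref{eq:G-tau} and \eqref{eq:G-one}, and get
\begin{align*}
&Y(z+(n-1)x)\cdots Y(z+x)\,G(z+x) \\
&\qquad =G(z+1)\,\alpha_{x}\left(Y\left(\frac{z+1}{x}\right)\cdots Y\left(\frac{z+a-1}{x}\right)\right).
\end{align*}
Every factor is holomorphic at $z=0$.
Since $Y(j/x)=Y((a-j)(-1/x))$, the equality at $z=0$ reads
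$\bF(x)G(x)=G(1)\alpha_{x}(\bF(-1/x))$.
\end{proof}

We need two more properties of $L_{\tau}$.

\begin{prop}\label{prop:weight-one}
Let $w$ be a word of weight $k$.
Then $L_{\tau}(w)-\tau^{-k}w$ consists of terms of weight greater than $k$,
and its coefficients in weight $k+1$ are Laurent polynomials in $\tau$.
\end{prop}

\begin{proof}
By \eqref{eq:alpha}, the part of weight $k+1$ is, apart from Laurent polynomials,
$\tau^{-k}(g(1)-g(\tau))$ times the sum of all the words obtained by inserting $y_{1}$ into $w$.
By \eqref{eq:f} the function $g(z)-g(1+\tau-z)-z/\tau$ has period $\tau$.
It is holomorphic and of polynomial growth in a period strip, and hence constant.
Comparing its values at $z=1$ and $z=\tau$, we find that $g(1)-g(\tau)=(1-\tau)/2\tau$.
\end{proof}

\begin{prop}\label{prop:rotation}
If $\im \tau>0$, then $(L_{\tau}L_{-1/\tau})^{2}=1$.
\end{prop}

\begin{proof}
The infinite product
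\begin{align*}
P_{\tau}(z)=\cdots Y(z+2\tau)Y(z+\tau)Y(z)
\end{align*}
converges to a meromorphic function of period $1$.
Its poles lie in $\Z-\Z_{\ge 0}\tau$, and it tends to $1$ as $\im z \to \infty$.
First we show that
\begin{align}
P_{\tau}(z)G_{\tau}(z+1)=\alpha_{\tau}(P_{-1/\tau}(z/\tau)).
\label{eq:factorization}
\end{align}
By \eqref{eq:G-tau} and \eqref{eq:G-one}, both sides are solutions of
\begin{align*}
Q(z+\tau)=Q(z), \qquad Q(z)=Q(z-1)\alpha_{\tau}(Y(z/\tau)).
\end{align*}
Hence the left hand side multiplied on the right by the inverse of the right hand side is doubly periodic.
In a period strip for $\tau$ it tends to $1$ as $t \to \infty$,
since then both $\im z$ and $\im (z/\tau)$ tend to $\infty$.
Therefore it is identically $1$.

Set $(\omega_{0}, \ldots , \omega_{4})=(1, \tau, -1, -\tau, 1)$,
$\tau_{0}=\tau_{2}=\tau_{4}=\tau$ and $\tau_{1}=\tau_{3}=-1/\tau$.
Put $\beta_{0}=1$ and $\beta_{j+1}=\beta_{j}\alpha_{\tau_{j}}$, and define
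\begin{align*}
Y_{j}(z)=\beta_{j}(Y(z/\omega_{j})), \quad
G_{j}(z)=\beta_{j}(G_{\tau_{j}}(z/\omega_{j})), \quad
P_{j}(z)=\beta_{j}(P_{\tau_{j}}(z/\omega_{j})).
\end{align*}
The equalities \eqref{eq:factorization}, \eqref{eq:G-tau} and \eqref{eq:G-one} give
\begin{align*}
G_{j}(z+\omega_{j})=P_{j}(z)^{-1}P_{j+1}(z), \quad
G_{j}(z+\omega_{j+1})=Y_{j}(z)G_{j}(z+\omega_{j})Y_{j+1}(z)^{-1}
\end{align*}
for $0 \le j \le 3$.
The function $R(z)=P_{0}(z)^{-1}P_{4}(z)$ has period $1$ and satisfies
\begin{align}
R(z+\tau)=Y_{0}(z)R(z)Y_{4}(z)^{-1}.
\label{eq:R}
\end{align}
Multiplying the preceding equalities over $j$, we see that
\begin{align}
R(z)=G_{0}(z+\omega_{0})\cdots G_{3}(z+\omega_{3}), \quad
R(z+\tau)=G_{0}(z+\omega_{1})\cdots G_{3}(z+\omega_{4}).
\label{eq:R-G}
\end{align}
In particular $R$ is holomorphic at $z=0$.
Then \eqref{eq:R} shows successively that it is holomorphic at $-\tau, -2\tau, \ldots$, so $R$ is entire.
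Since $Y_{0}-1$ and $Y_{4}-1$ have no term of weight zero and are bounded as $\im z \to -\infty$,
induction on the weight in \eqref{eq:R} shows that $R$ has polynomial growth as $\im z \to -\infty$.
Moreover $R \to 1$ as $\im z \to \infty$.
Thus $R=1$. It follows that $Y_{4}=Y_{0}$, that is, $\beta_{4}=1$.
Now \eqref{eq:R-G} implies that
\begin{align*}
L_{\tau_{0}}L_{\tau_{1}}L_{\tau_{2}}L_{\tau_{3}}(w)=R(0)\beta_{4}(w)R(\tau)^{-1}=w.
\end{align*}
\end{proof}

\section{Derivations}\label{sec:derivation}

\subsection{The reciprocity operator}

We now pass from words to the functions which they represent.

\begin{prop}\label{prop:M}
There exists a unique family of linear operators $M(\tau) \, (\tau \in \C')$ on $\cF$,
preserving each $\cF_{k}$ and having matrix entries in $\cO$, such that
\begin{align}
F(-1/x)=(M(x)F)(x) \qquad (F \in \cF, \, x \in \Q_{>0}).
\label{eq:def-M}
\end{align}
It has the following properties.
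\begin{enumerate}
\item $M(\tau)$ acts on $\cF_{k}/\cF_{k-1}$ as $\tau^{k}$,
and its action on $\cF_{k}/\cF_{k-2}$ is a Laurent polynomial in $\tau$.
\item $M(\tau)$ is an algebra automorphism, and it is real for $\tau>0$.
\item $M(\tau)=M(\tau+1)M(\tau/(\tau+1))$.
\item $(M(\tau)M(-1/\tau))^{2}=1$ if $\im \tau>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The operator $L_{\tau}$ is triangular with diagonal entries $\tau^{-k}$,
so the entries of $L_{\tau}^{-1}$ belong to $\cO$.
The transpose of $L_{\tau}^{-1}$ acts on the vector space with basis the set of indices,
and $\cF$ is a quotient of this space.
By Theorem \ref{thm:reciprocity} and Lemma \ref{lem:independence},
the kernel of the quotient map is preserved for every $\tau \in \C'$.
The induced operator $M(\tau)$ satisfies \eqref{eq:def-M}, and it is unique by Lemma \ref{lem:independence}.
The properties (1) and (4) follow from Propositions \ref{prop:weight-one} and \ref{prop:rotation}.

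The left hand side of \eqref{eq:def-M} is compatible with products and complex conjugation.
Hence Lemma \ref{lem:independence} implies (2).
For $x'=x/(x+1)$ we have $-1/x' \equiv -1/x$ and $x' \equiv -1/(x+1)$ modulo $\Z$. Therefore
\begin{align*}
F(-1/x)=(M(x')F)(x')=(M(x+1)M(x')F)(x),
\end{align*}
and (3) follows from Lemma \ref{lem:independence} again.
\end{proof}

\subsection{The three-term equation}

Let $\omega, \omega'$ be non-zero complex numbers with $\omega'/\omega \in \C'$.
Denote by $\Lambda(\omega, \omega')$ the family of the numbers $\lambda=l\omega+m\omega'$,
indexed by the pairs of coprime integers $l \ge 0$, $m \ge 1$ and ordered by increasing $m/l$.
It consists of $\Lambda(\omega, \omega+\omega')$ followed by $\Lambda(\omega+\omega', \omega')$.
When $\omega'/\omega$ stays in a sector, there is a constant $c>0$ such that
\begin{align}
|l\omega+m\omega'|\ge c\,(l|\omega|+m|\omega'|).
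\label{eq:cone}
\end{align}
Set
\begin{align*}
\psi_{1}=0, \qquad \psi_{2}(\omega, \omega')=\frac{1}{\omega\omega'}, \qquad
\psi_{j}(\omega, \omega')=\sum_{\lambda \in \Lambda(\omega, \omega')}\lambda^{-j} \quad (j \ge 3).
\end{align*}

\begin{lem}\label{lem:three-term}
Let $j \ge 1$ and $\varphi \in \cO$. If $j=1$, assume that $\varphi$ is a Laurent polynomial.
Suppose that $\Phi(\omega, \omega')=\omega^{-j}\varphi(\omega'/\omega)$ satisfies
\begin{align}
\Phi(\omega, \omega')=\Phi(\omega, \omega+\omega')+\Phi(\omega+\omega', \omega').
\label{eq:additive}
\end{align}
Then $\Phi$ is a linear combination of $\omega^{-j}-\omega'^{-j}$ and $\psi_{j}$.
\end{lem}

\begin{proof}
The hypotheses are invariant under the exchange of $\omega$ and $\omega'$.
Hence we may assume that $\Phi(\omega', \omega)=\pm \Phi(\omega, \omega')$. Then
\begin{align}
\varphi(\tau)-\varphi(\tau+1)=\pm \tau^{-j}\varphi(1+1/\tau).
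\label{eq:Lewis}
\end{align}

Let $j=1$. The right hand side of \eqref{eq:Lewis} tends to zero as $\tau \to \infty$,
so $\varphi$ contains no positive power of $\tau$.
By symmetry $\Phi$ is a multiple of $\omega^{-1}\pm \omega'^{-1}$,
and \eqref{eq:additive} excludes the plus sign.

Let $j \ge 2$. The two functions in the statement are linearly independent solutions.
Hence it suffices to show that the space of solutions has dimension at most one for each sign.
By \eqref{eq:Lewis} the function
\begin{align}
p=\varphi(\tau)\mp \sum_{m \ge 0}(\tau+m)^{-j}\varphi\left(1+\frac{1}{\tau+m}\right)
\label{eq:transfer}
\end{align}
has period $1$. It has polynomial growth on $\re \tau \ge 1$, so it is a constant.
Suppose that $p=0$. Then $h(\tau)=\tau\varphi(\tau)$ satisfies
\begin{align*}
h(\tau)=\pm \sum_{m \ge 0}\frac{\tau}{(\tau+m)(\tau+m+1)}\,(\tau+m)^{2-j}\,h\left(1+\frac{1}{\tau+m}\right).
\end{align*}
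Note that $\sum_{m \ge 0}\tau/((\tau+m)(\tau+m+1))=1$.
Take a point $\tau_{0}$ at which $|h|$ attains its maximum on $[1, 2]$.
If $j \ge 3$, we get $h(\tau_{0})=0$, and hence $h=0$.
If $j=2$, we get $h(1+1/(\tau_{0}+m))=\pm h(\tau_{0})$ for all $m$.
Then $h$ is constant by the identity theorem, and it is zero in the case of the minus sign.

Thus $\varphi$ is determined by $p$, unless $j=2$ and the sign is plus.
In this remaining case we integrate \eqref{eq:transfer} over $[1, 2]$ and obtain
\begin{align*}
p=\int_{1}^{2}\varphi(\tau)\,d\tau-\int_{1}^{\infty}\varphi(1+1/\tau)\frac{d\tau}{\tau^{2}}=0.
\end{align*}
Hence $\varphi$ is a multiple of $1/\tau$.
\end{proof}

\subsection{Product formula}

Suppose that a decomposition $\cF=\bigoplus_{k \ge 0}V_{k}$ with $\cF_{k}=V_{k}\oplus \cF_{k-1}$ is given.
Let $N$ be the operator which acts on $V_{k}$ as $k$.
We say that an operator has \textit{weight} $j$ if it maps $V_{k}$ to $V_{k-j}$ for every $k$.

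For an operator $\delta$ of weight $2$ and operators $\xi_{j} \, (j \ge 3)$ of weight $j$, we set
\begin{align}
\Pi(\omega, \omega')=\left(\prod_{\lambda \in \Lambda(\omega, \omega')}^{\curvearrowright}
\exp \Xi(\lambda)\right)\exp\left(\frac{\delta}{\omega\omega'}\right),
\label{eq:def-Pi}
\end{align}
where
\begin{align}
\Xi(\lambda)=\sum_{j \ge 3}\lambda^{-j}\exp(\theta(\lambda)\delta)\,\xi_{j}\exp(-\theta(\lambda)\delta),
\qquad \theta(l\omega+m\omega')=\frac{m}{\omega(l\omega+m\omega')}.
\label{eq:def-Xi}
\end{align}
Here the ordered product of operators $1+T_{\lambda}$ means
$\sum_{r \ge 0}\sum_{\lambda_{1}<\cdots <\lambda_{r}}T_{\lambda_{1}}\cdots T_{\lambda_{r}}$.
By \eqref{eq:cone} it converges absolutely on each $\cF_{k}$, and the entries of $\Pi(1, \tau)$ belong to $\cO$.
The component of weight $j$ of $\Pi$ is homogeneous of degree $-j$ in $(\omega, \omega')$.

For $\lambda=l\omega+m\omega'$ and $\lambda'=l'\omega+m'\omega'$ we set $[\lambda, \lambda']=lm'-ml'$. Then
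\begin{align}
\theta(\lambda')-\theta(\lambda)=\frac{[\lambda, \lambda']}{\lambda\lambda'}.
\label{eq:theta}
\end{align}
The right hand side is unchanged if we replace $(\omega, \omega')$ by another basis of the same orientation.
Moving the factor $\exp(\delta/(\omega(\omega+\omega')))$ to the right, we therefore find that
\begin{align}
\Pi(\omega, \omega+\omega')\Pi(\omega+\omega', \omega')=\Pi(\omega, \omega').
\label{eq:multiplicative}
\end{align}

\begin{thm}\label{thm:product}
There exist a grading $\cF=\bigoplus_{k}V_{k}$ of the algebra $\cF$ with $\cF_{k}=V_{k}\oplus \cF_{k-1}$,
and real derivations $\delta$ of weight $2$ and $\xi_{j}$ of weight $j \, (j \ge 3)$, such that
\begin{align}
\omega^{N}M(\omega'/\omega)\,\omega'^{-N}=\Pi(\omega, \omega').
\label{eq:product}
\end{align}
\end{thm}

\begin{proof}
We start from arbitrary complements $V_{k}$ spanned by real-valued functions,
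and from $\delta=\xi_{j}=0$.
Denote the left hand side of \eqref{eq:product} by $\widehat{M}$.
By Proposition \ref{prop:M} it satisfies \eqref{eq:multiplicative}, and its component of weight zero is $1$.
Since $\omega^{N}A\omega^{-N}=\omega^{-j}A$ for $A$ of weight $j$,
its component of weight $j$ is homogeneous of degree $-j$.

Let $j \ge 1$, and suppose that $\widehat{M}-\Pi$ has no component of weight less than $j$.
Then its component $\Phi$ of weight $j$ satisfies \eqref{eq:additive}.
If $j=1$, it is a Laurent polynomial by Proposition \ref{prop:M} (1).
Applying Lemma \ref{lem:three-term} to each matrix entry, we get
\begin{align*}
\Phi=(\omega^{-j}-\omega'^{-j})A+\psi_{j}(\omega, \omega')B
\end{align*}
with real operators $A$ and $B$ of weight $j$.
We take $B$ as $\delta$ if $j=2$, and as $\xi_{j}$ if $j \ge 3$.
This adds $\psi_{j}B$ and terms of greater weight to $\Pi$.
We also replace $M$ by $(1+A)^{-1}M(1+A)$,
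which turns $\widehat{M}$ into $(1+\omega^{-j}A)^{-1}\widehat{M}(1+\omega'^{-j}A)$.
After these changes $\widehat{M}-\Pi$ has no component of weight at most $j$.
On each $\cF_{k}$ the procedure stops after $k$ steps.
Hence a conjugate of $M$ by a real unipotent operator satisfies \eqref{eq:product}.
Transporting $V_{k}$, $\delta$ and $\xi_{j}$ by this operator, we obtain \eqref{eq:product} for $M$ itself.

It remains to prove the compatibility with the product of $\cF$.
As $\tau \to +\infty$ we have $\Pi(1, \tau)\to 1$, and hence
\begin{align*}
M(2\tau)M(\tau)^{-1}=\Pi(1, 2\tau)\,2^{N}\,\Pi(1, \tau)^{-1} \to 2^{N}.
\end{align*}
Thus $2^{N}$ is an algebra automorphism, which means that $V_{k}V_{l}\subset V_{k+l}$.
It follows that $\Pi(\omega, \omega')$ is an algebra automorphism.
The operator $\delta$ is the component of weight two of the derivation $\log \Pi(1, 1)$.
As $\omega \to +\infty$ we have $\log \Pi(\omega, 1)\to \sum_{j}\xi_{j}$.
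Hence $\delta$ and $\xi_{j}$ are derivations.
\end{proof}

\subsection{Relations coming from cusp forms}

We fix the grading and the derivations of Theorem \ref{thm:product}.
In this subsection we assume that $\im \tau>0$.
We define $\theta(\lambda)$, $\Xi(\lambda)$ and $[\lambda, \lambda']$ by the formulas above with $(\omega, \omega')=(1, \tau)$,
now for all non-zero vectors of the lattice $\Z+\Z\tau$.
Note that $\theta(-\lambda)=\theta(\lambda)$ and $|\theta(\lambda)|\le 1/\im \tau$.
Let $\Lambda_{+}$ be the set of primitive vectors with argument in $(0, \pi]$, ordered by the argument.

\begin{thm}\label{thm:relation}
We have $\xi_{j}=0$ for every even $j$, and
\begin{align}
\prod_{\lambda \in \Lambda_{+}}^{\curvearrowright}\exp(\Xi(\lambda))
\prod_{\lambda \in \Lambda_{+}}^{\curvearrowright}\exp(-\Xi(\lambda))=1.
\label{eq:relation}
\end{align}
\end{thm}

\begin{proof}
Proposition \ref{prop:M} (4) and \eqref{eq:product} imply that
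\begin{align*}
\Pi(1, \tau)\Pi(\tau, -1)\Pi(-1, -\tau)\Pi(-\tau, 1)=1.
\end{align*}
Move the four factors $\exp(\pm\delta/\tau)$ to the right by using \eqref{eq:theta}.
They cancel each other, and we obtain
\begin{align*}
\prod_{\lambda \in \Lambda_{+}}^{\curvearrowright}\exp(\Xi(\lambda))
\prod_{\lambda \in \Lambda_{+}}^{\curvearrowright}\exp(\Xi(-\lambda))=1.
\end{align*}
In the limit $\tau \to i\infty$ along the imaginary axis only the vectors $\pm 1$ contribute. Hence
\begin{align*}
\exp\left(\sum_{j}(-1)^{j}\xi_{j}\right)\exp\left(\sum_{j}\xi_{j}\right)=1,
\end{align*}
which shows that $\xi_{j}=0$ for even $j$.
Consequently $\Xi(-\lambda)=-\Xi(\lambda)$.
\end{proof}

Let $\mathfrak{U}=\C\langle \delta, \xi_{3}, \xi_{5}, \xi_{7}, \ldots \rangle$ be the non-commutative polynomial ring
whose letters act on $\cF$ as the derivations of the same name.
It is graded by weight.
We order the words of a given weight as follows.
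A shorter word is greater than a longer one,
and words of the same length are compared lexicographically with
\begin{align*}
\xi_{3}>\delta>\xi_{5}>\xi_{7}>\cdots .
\end{align*}
This order is compatible with multiplication on both sides.
Denote by $S_{k}$ the space of cusp forms of weight $k$ for $SL_{2}(\Z)$.
It is non-zero if and only if $k$ belongs to $K=\{12, 16, 18, 20, 22, \ldots\}$.

\begin{prop}\label{prop:leading}
For each $k \in K$ there exist two elements of weight $k$ in $\mathfrak{U}$ which act on $\cF$ as zero
and whose greatest words are $\xi_{3}\xi_{k-3}$ and $\xi_{3}\delta\xi_{k-5}$, respectively.
\end{prop}

\begin{proof}
Expand the left hand side of \eqref{eq:relation} in the completion of $\mathfrak{U}$,
and let $E_{k}(\tau)$ be its part of weight $k$.
It acts as zero on $\cF$.
Since the derivations are real,
the coefficientwise real and imaginary parts of $E_{k}(\tau)$ also act as zero.

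Every word in $E_{k}(\tau)$ contains a positive even number of letters $\xi_{j}$.
The terms of \eqref{eq:relation} with exactly two such letters add up to
\begin{align*}
\sum_{\lambda, \lambda' \in \Lambda_{+}}\sgn [\lambda, \lambda']\,\Xi(\lambda)\Xi(\lambda').
\end{align*}
By \eqref{eq:def-Xi} and \eqref{eq:theta},
the coefficient of $\xi_{a}\delta^{r}\xi_{b}$ for $r \in \{0, 1\}$ and $a+b+2r=k$ is
\begin{align}
C^{(r)}_{a, b}(\tau)=\frac{1}{4}\sum_{\lambda, \lambda'}
\frac{\sgn [\lambda, \lambda']\,[\lambda, \lambda']^{r}}{\lambda^{a+r}\lambda'^{\,b+r}}.
\label{eq:def-C}
\end{align}
Here the sum is over all pairs of primitive vectors,
as the summand is even in each of $\lambda$ and $\lambda'$.
It converges absolutely because $\theta$ is bounded.
If $\tau$ is purely imaginary, complex conjugation preserves the lattice and changes the sign of $[\lambda, \lambda']$.
Hence $C^{(0)}_{a, b}(\tau)$ is purely imaginary and $C^{(1)}_{a, b}(\tau)$ is real.
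In particular the real part of $E_{k}(\tau)$ contains no word of length two.

The greatest words of weight $k$ and of length two and three are
$\xi_{3}\xi_{k-3}$ and $\xi_{3}\delta\xi_{k-5}$.
Therefore it suffices to show that the holomorphic function $C^{(r)}_{3, b}$ is not identically zero for $r=0, 1$.
The series \eqref{eq:def-C} is a double Eisenstein series in the sense of \cite{DO},
and we treat it in the standard way.
Set $u=b+r=k-3-r$ and
\begin{align*}
R_{u}(\tau)=\sum_{\substack{\lambda, \lambda' \in \Z+\Z\tau \\ [\lambda, \lambda']=1}}
\frac{1}{\lambda^{k-u}\lambda'^{\,u}}.
\end{align*}
It is known that, for $2 \le u \le k-2$, this series belongs to $S_{k}$,
and that its Petersson product with $f \in S_{k}$ is $L(f, u)$ times a non-zero constant independent of $f$
\cite[Section 1]{KoZ}.
For a Hecke eigenform $f$ we have $L(f, v)\ne 0$ when $v>k/2+1$, by the Euler product.
Since $u \ge k-4>k/2+1$, it follows that $R_{u}\ne 0$.

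The same sum taken over $[\lambda, \lambda']=d$ is equal to $d^{1-k}T_{d}R_{u}$,
where $T_{d}$ is the Hecke operator.
Removing the condition of primitivity in \eqref{eq:def-C}, we get
\begin{align*}
2\zeta(3)\zeta(b)\,C^{(r)}_{3, b}=\sum_{d \ge 1}d^{\,r+1-k}\,T_{d}R_{u}.
\end{align*}
The operator $\sum_{d}d^{\,r+1-k}T_{d}$ multiplies a normalized eigenform $f$ by $L(f, k-1-r)\ne 0$.
Hence it is invertible on $S_{k}$, and $C^{(r)}_{3, b}\ne 0$.
\end{proof}

\section{Upper bound for the dimension}\label{sec:dimension}

\subsection{The algebra of functions on roots of unity}

Set $\varepsilon(F)=F(0)$ for $F \in \cF$.
The derivations and this single functional detect all linear relations.

\begin{lem}\label{lem:detect}
Let $F \in V_{k}$. If $\varepsilon(wF)=0$ for every word $w$ of $\mathfrak{U}$, then $F=0$.
\end{lem}

\begin{proof}
The space $W=\mathfrak{U}F$ is graded and stable under the derivations.
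By \eqref{eq:product} it is stable under $M(\tau)$ and its inverse.
We show by induction on $\nu(x)$ that all the elements of $W$ vanish at $x$.
For $\nu(x)=1$ this is the assumption.
Otherwise we may assume that $0<x<1$. For $H \in W$ we have
\begin{align*}
H(x)=(M(x)^{-1}H)(-1/x)
\end{align*}
by \eqref{eq:def-M}. The right hand side is zero because $\nu(-1/x)<\nu(x)$.
\end{proof}

\begin{thm}\label{thm:dimension}
For any $k \ge 0$ it holds that $\dim_{\C}\cF_{k}/\cF_{k-1}\le b_{k}$,
where $b_{k}$ is defined by \eqref{eq:def-b}.
\end{thm}

\begin{proof}
Call a word of $\mathfrak{U}$ \textit{reduced} if it has no factor of the form
$\xi_{3}\xi_{j-3}$ or $\xi_{3}\delta\xi_{j-5}$ with $j \in K$.
By Proposition \ref{prop:leading} every word acts on $\cF$
as a linear combination of reduced words of the same weight.
Let $B_{k}$ be the set of reduced words of weight at most $k$ which do not begin with $\delta$.
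It contains the empty word.

Suppose that $F \in V_{k}$ satisfies $\varepsilon(wF)=0$ for all $w \in B_{k}$.
We prove that $\varepsilon(wF)=0$ for all words $w$ by descending induction on the weight of $w$.
It is trivial if the weight exceeds $k$.
In the induction step we may assume that $w$ is reduced, and hence that $w=\delta w'$.
Setting $x=1$ in \eqref{eq:def-M}, we see that $\varepsilon \circ (M(1)-1)=0$.
On the other hand $M(1)-1=\Pi(1, 1)-1$ is the sum of $\delta$ and a series of words of weight at least three.
Therefore $\varepsilon(\delta w'F)$ is a linear combination of the numbers $\varepsilon(w''F)$
with $w''$ of greater weight than $w$, and it vanishes.
Now Lemma \ref{lem:detect} implies that $F=0$. Thus $\dim V_{k}\le |B_{k}|$.

It remains to count $B_{k}$.
Each forbidden word begins with $\xi_{3}$ and contains no other $\xi_{3}$,
and none of them is an initial segment of another.
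Hence two occurrences of forbidden words never overlap.
By inclusion and exclusion, the generating function of reduced words is
\begin{align*}
\left(1-X^{2}-\frac{X^{3}}{1-X^{2}}+2\sum_{j \in K}X^{j}\right)^{-1}.
\end{align*}
A word $\delta w'$ is reduced if and only if $w'$ is reduced.
Hence we obtain $\sum_{k}|B_{k}|X^{k}$ by multiplying the above series by $(1-X^{2})/(1-X)=1+X$.
This shows that $|B_{k}|=b_{k}$.
\end{proof}

The denominator of \eqref{eq:def-b} is positive on the interval $0 \le X \le 1/1.48$.
Since the coefficients $b_{k}$ are non-negative, it follows that $b_{k}=O(1.48^{k})$.

\subsection{Cyclotomic analogues of finite multiple zeta values}

Choose a primitive $p$-th root of unity $\zeta_{p}$ for each prime $p$.
Following \cite{BTT} we consider the $\Q$-algebra
\begin{align*}
\mathcal{A}^{\mathrm{cyc}}=\left(\prod_{p}\Z[\zeta_{p}]/(p)\right)\Big/\left(\bigoplus_{p}\Z[\zeta_{p}]/(p)\right)
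\end{align*}
and its elements $Z^{\mathrm{cyc}}(\bk)=(z_{p}(\bk; \zeta_{p}) \bmod (p))_{p}$.
The space $\mathcal{Z}^{\mathrm{cyc}}_{k}$ is spanned over $\Q$ by those with $\mathrm{wt}(\bk)=k$.

\begin{thm}\label{thm:main}
Let $k \ge 0$.
\begin{enumerate}
\item It holds that $\dim_{\Q}\mathcal{Z}^{\mathrm{cyc}}_{k}\le b_{k}$.
\item For any $n \ge 2$ and any primitive $n$-th root of unity $\zeta_{n}$,
the numbers $z_{n}(\bk; \zeta_{n})$ with $\mathrm{wt}(\bk)=k$
span a $\Q$-vector space of dimension at most $b_{k}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cF_{k}^{\Q}$ be the $\Q$-span of the functions $F_{\bk}$ with $\mathrm{wt}(\bk)\le k$.
The linear equations $\sum_{\bk}c_{\bk}F_{\bk}(x)=0 \, (x \in \Q/\Z)$ for the unknowns $c_{\bk}$
have algebraic coefficients and are permuted by $\mathrm{Gal}(\overline{\Q}/\Q)$.
Hence their solution space is defined over $\Q$, and $\dim_{\Q}\cF_{k}^{\Q}=\dim_{\C}\cF_{k}$.

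Let $n$ be any integer.
Since \eqref{eq:algebra} holds over $\Q$, multiplication by $\nu-n$ maps $\cF_{k-1}^{\Q}$ to $\cF_{k}^{\Q}$.
We claim that it is injective.
From $\nu(-1/x)=x\nu(x)$ for $x>0$ we see that $M(\tau)\nu=\tau\nu$.
If $(\nu-n)F=0$, then $(\tau\nu-n)M(\tau)F=0$.
For irrational $\tau$ the function $\tau\nu-n$ has no zero, and hence $F=0$.
Therefore Theorem \ref{thm:dimension} implies that
\begin{align}
\dim_{\Q}\cF_{k}^{\Q}/(\nu-n)\cF_{k-1}^{\Q}\le b_{k}.
\label{eq:quotient}
\end{align}

To prove (2), write $\zeta_{n}=e(-x_{n})$ and consider the map
$F \mapsto (1-\zeta_{n})^{k}F(x_{n})$ on $\cF_{k}^{\Q}$.
It vanishes on $(\nu-n)\cF_{k-1}^{\Q}$,
and by \eqref{eq:z-F} its image contains all the numbers in question.
Thus (2) follows from \eqref{eq:quotient}.

For a prime $p$ the number $z_{p}(\bk; \zeta_{p})$ is an algebraic integer,
since $[m]$ is a unit at $q=\zeta_{p}$ for $0<m<p$.
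Hence, for $F \in \cF_{k}^{\Q}$, the number $(1-\zeta_{p})^{k}F(x_{p})$ is $p$-integral for all large $p$.
Its residues modulo $p$ define a $\Q$-linear map $\cF_{k}^{\Q}\to \mathcal{A}^{\mathrm{cyc}}$.
This map vanishes on $\nu\cF_{k-1}^{\Q}$, and its image contains $\mathcal{Z}^{\mathrm{cyc}}_{k}$.
Thus (1) follows from \eqref{eq:quotient} with $n=0$.
\end{proof}

\begin{rem}\label{rem:conjecture}
We have used two of the relations contained in \eqref{eq:relation} for each $k \in K$,
one with a leading term of length two and one with a leading term of length three.
We expect that each of the two types contributes $\dim S_{k}$ relations,
that their consequences are independent, and that there is no other constraint.
This amounts to replacing $\sum_{k \in K}X^{k}$ in \eqref{eq:def-b} by $\sum_{k}(\dim S_{k})X^{k}$,
and leads to the conjecture
\begin{align*}
\sum_{k \ge 0}(\dim_{\Q}\mathcal{Z}^{\mathrm{cyc}}_{k})X^{k}=
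\frac{(1+X)(1-X^{4})(1-X^{6})}{1-X^{2}-X^{3}-X^{4}-X^{5}+X^{8}+X^{9}+X^{10}+X^{11}+X^{12}}.
\end{align*}
The right hand side agrees with \eqref{eq:def-b} up to $X^{23}$.
Its denominator is the one in Okounkov's conjecture \cite{Okounkov} on $q$-analogues of MZVs.
After multiplication by $1-X$ it becomes Okounkov's series
divided by the Hilbert series of the ring of quasimodular forms.
Thus quasimodular forms seem to play the role which $\zeta(2)$ plays in the Kaneko-Zagier conjecture.
We do not prove this formula.
\end{rem}

\end{document}
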